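\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

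\begin{document}

\title[Quaternionic Toledo invariant and entropy]{Quaternionic Toledo invariant and volume entropy of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the optimal bound, in terms of volume and volume entropy, for the Toledo invariant of a representation of a closed $4$-manifold group into $\Sp(n,1)$. The bound is attained only by complex hyperbolic surfaces, and not by the quaternionic line that calibrates the invariant. For uniform lattices of $\Sp(1,1)$ we deduce the conjectural Milnor--Wood inequality of Garc\'ia-Prada and Toledo up to a factor $27/16$, for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Characteristic numbers of flat bundles are often bounded in terms of the base alone, and the representations that attain the bound tend to be geometric. The first instance is the inequality of Milnor and Wood \cite{Mil,Woo} for surfaces. Toledo \cite{Tol} showed that a representation of a surface group into $\SU(n,1)$ which maximizes the K\"ahler class preserves a complex line, and Corlette \cite{Cor} obtained a similar rigidity theorem for uniform complex hyperbolic lattices of higher dimension.

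On the quaternionic hyperbolic space $\Hyp^n_{\Q}$ the role of the K\"ahler form is played by the \emph{Kraines form} $\Omega$, an invariant $4$-form \cite{Kra}. We normalize the sectional curvature to lie in $[-4,-1]$, and we scale $\Omega$ so that it restricts to the volume form on quaternionic lines. If $M$ is a closed oriented $4$-manifold, pulling back $\Omega$ associates to each representation $\rho:\pi_1(M)\to\Sp(n,1)$ a number $\tau(\rho)$, its \emph{quaternionic Toledo invariant}. Using harmonic maps, Garc\'ia-Prada and Toledo \cite{GPT} proved a sharp bound and a global rigidity theorem for the Kraines class when the source is a closed complex hyperbolic manifold (see \cite{KKP,KP} for local rigidity results). They also recorded the conjecture that a sharp inequality holds for quotients $M$ of the quaternionic line $\Hyp^1_{\Q}$, which is the real hyperbolic $4$-space of curvature $-4$. In our normalization the expected inequality is
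\begin{equation}\label{eq:conjecture}
|\tau(\rho)|\le \Vol(M).
\end{equation}

A tool that requires no K\"ahler structure on the source is the natural map of Besson, Courtois and Gallot \cite{BCG95}. For a metric $g$ of volume entropy $h(g)$, their Jacobian estimate in curvature at most $-1$ \cite{BCG99,BCG07} leads to $|\tau(\rho)|\le h(g)^4\Vol(M,g)/81$. This gives \eqref{eq:conjecture} with a loss of a factor $16$. In this paper we find the best constant in such an entropy inequality, together with all the extremal cases.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a closed connected oriented Riemannian $4$-manifold. For every $n\ge1$ and every representation $\rho:\pi_1(M)\to\Sp(n,1)$ we have
\[
|\tau(\rho)|\le \frac13\left(\frac{h(g)}{4}\right)^{4}\Vol(M,g).
\]
If $h(g)>0$, equality holds if and only if there is a $\rho$-equivariant homothety from $\tM$ onto a totally geodesic complex hyperbolic plane $\Hyp^2_{\C}\subset\Hyp^n_{\Q}$.
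\end{theorem}

The constant is thus optimal for every $n\ge2$. When $(M,g)$ is a complex hyperbolic surface we recover the theorem of \cite{GPT} in complex dimension two. When $\rho$ takes values in $\SU(2,1)$ we recover the entropy rigidity of complex hyperbolic surfaces \cite{BCG95}. The extremal case may be unexpected, since $\Omega$ is three times larger on a quaternionic line than on a complex hyperbolic plane. However, the two spaces have entropy $6$ and $4$ respectively, and $(6/4)^4>3$.

The proof uses the natural maps of \cite{BCG95}. The new ingredient is a sharp estimate for the value of $\Omega$ on their differential. Here $\E$ denotes expectation, and $v^*w$ is the Hermitian product on the right vector space $\Q^n$.

\begin{proposition}\label{prop:estimate}
Let $u$ be a random unit vector in $\Q^n$ and let $f_1,\dots,f_4$ be real random variables with $\sum_a f_a^2\le4$. Suppose that $v_1,\dots,v_4\in\Q^n$ satisfy
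\begin{equation}\label{eq:linear}
v_a=\E\big[u\,(f_a+v_a^*u)\big],\qquad a=1,\dots,4 .
\end{equation}
Then $|\Omega(v_1,\dots,v_4)|\le 1/48$. If equality holds, the vectors $2v_a$ form an orthonormal basis of the tangent space of a complex hyperbolic plane, the $f_a$ are orthonormal in $L^2$, and $u=\sum_a f_av_a$ almost surely.
\end{proposition}

A determinant estimate for \eqref{eq:linear} would forget the position of the $4$-plane with respect to the quaternionic structure. We solve the equation by functional calculus instead, and we bound $\Omega$ by the geometric mean of four variances. The problem then reduces to two inequalities in one real variable.

Theorem \ref{thm:main} has the following consequence for the question in \cite{GPT}.

\begin{corollary}\label{cor:lattice}
Let $M$ be a closed oriented manifold locally isometric to $\Hyp^1_{\Q}$. For every $n$ and every $\rho:\pi_1(M)\to\Sp(n,1)$ we have
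\[
|\tau(\rho)|<\frac{27}{16}\Vol(M).
\]
More generally, $|\tau(\rho)|\le \frac{9\pi^2}{64}\chi(M)$ whenever the closed oriented $4$-manifold $M$ admits an Einstein metric.
\end{corollary}

We do not prove \eqref{eq:conjecture} itself, which remains open. By Theorem \ref{thm:main}, no inequality involving only the entropy and the volume of the source can lower the constant $27/16$. Remark \ref{rem:gromov} shows that the Gromov norm of the Kraines class cannot give \eqref{eq:conjecture} either.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects the definitions of the Kraines form, of the Toledo invariant and of the barycenter. Section \ref{sec:estimate} contains the proof of Proposition \ref{prop:estimate}. In Section \ref{sec:natural} we apply it to natural maps and obtain the inequality. The case of equality is treated in Section \ref{sec:rigidity}.

\section{Preliminary definitions}\label{sec:prelim}

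\subsection{The Kraines form}
Set $X=\Hyp^n_{\Q}$ and $G=\Sp(n,1)$, and fix $x_0\in X$. Each tangent space of $X$ is identified with $\Q^n$, up to the action of $\Sp(n)\Sp(1)$, and the Riemannian product is $\re(v^*w)$.

\begin{definition}
Given tangent vectors $v_1,\dots,v_4$, put $w_{ab}=\im(v_a^*v_b)\in\im\Q=\R^3$. The \emph{Kraines form} is
\begin{equation}\label{eq:kraines}
\Omega(v_1,\dots,v_4)=\tfrac13\,\big(w_{12}\cdot w_{34}-w_{13}\cdot w_{24}+w_{14}\cdot w_{23}\big).
\end{equation}
\end{definition}

Equivalently, $\Omega=\frac16(\omega_1^2+\omega_2^2+\omega_3^2)$, where the $\omega_i$ are the three components of $\im(v^*w)$. This form is $G$-invariant, hence parallel and closed.

If $v,v'$ are unit vectors with $v^*v'=0$ and $\alpha$ is a unit imaginary quaternion, the real span of $v,v\alpha,v',v'\alpha$ is tangent to a totally geodesic copy of $\Hyp^2_{\C}$ of holomorphic curvature $-4$. We call such a copy a \emph{complex hyperbolic plane}. By \eqref{eq:kraines}, $\Omega$ restricts to one third of its volume form.

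For $\xi\in\partial X$ let $B_\xi$ be the Busemann function vanishing at $x_0$, and let $u=u(x,\xi)=-\nabla B_\xi(x)$. The Hessian of $B_\xi$ has eigenvalues $0$, $2$ and $1$ on $u\R$, on $u\im\Q$ and on $(u\Q)^\perp$ respectively. In other words
\begin{equation}\label{eq:hessian}
\Hess B_\xi\,(v)=v-u\,(v^*u).
\end{equation}
In particular,
\begin{equation}\label{eq:hessianbound}
\langle \Hess B_\xi(v),v\rangle\ \ge\ |v|^2-(\re u^*v)^2\ \ge\ |v|^2-|u^*v|^2 .
\end{equation}

\subsection{Volume entropy and Toledo invariant}
Let $(M,g)$ be as in Theorem \ref{thm:main}, put $\Gamma=\pi_1(M)$ and fix $o\in\tM$. The \emph{volume entropy} is
\[
h(g)=\lim_{r\to\infty}\frac1r\log\Vol B(o,r).
\]
The series $\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}$ converges for $s>h(g)$.

\begin{definition}
The \emph{quaternionic Toledo invariant} of $\rho:\Gamma\to G$ is
\[
\tau(\rho)=\int_M F^*\Omega ,
\]
where $F:\tM\to X$ is any locally Lipschitz $\rho$-equivariant map.
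\end{definition}

Such maps exist because $X$ is contractible. Any two of them are joined by the geodesic homotopy, which is locally Lipschitz and equivariant. By Stokes' theorem the integral does not depend on $F$.

\begin{lemma}\label{lem:parabolic}
If $\rho(\Gamma)$ fixes a point $\xi\in\partial X$, then $\tau(\rho)=0$.
\end{lemma}

\begin{proof}
Let $\phi_t:X\to X$ move each point by a distance $t$ towards $\xi$. This map commutes with $\rho(\Gamma)$ and multiplies $4$-dimensional volumes by at most $e^{-3t}$. Hence $\tau(\rho)=\int_M(\phi_t\circ F)^*\Omega$ tends to $0$ as $t\to\infty$.
\end{proof}

\subsection{Barycenters}
We recall a construction from \cite{DE,BCG95}. A probability measure $\mu$ on $\partial X$ is \emph{stable} if all its atoms have mass less than $1/2$. Stability is an open condition in the weak topology, since $\partial X$ is compact.

\begin{lemma}\label{lem:barycenter}
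If $\mu$ is stable, the function $x\mapsto\int B_\xi(x)\,d\mu(\xi)$ has positive definite Hessian and a unique critical point $\bary(\mu)$, which is its minimum. The map $\bary$ is $G$-equivariant. If $\mu$ is concentrated on the boundary of a complete totally geodesic submanifold $Y$, then $\bary(\mu)\in Y$.
\end{lemma}

\begin{proof}
The Hessian is positive definite by \eqref{eq:hessianbound}, because $\mu$ is not supported on two points. Along a ray ending at $\xi$ the function has asymptotic slope $1-2\mu(\{\xi\})>0$. Its sublevel sets are therefore convex and contain no ray, so they are compact. This gives existence and uniqueness, and equivariance follows. Finally, the nearest point projection onto $Y$ does not increase $B_\xi$ for $\xi\in\partial Y$.
\end{proof}

\section{A pointwise estimate for the Kraines form}\label{sec:estimate}

In this section we prove Proposition \ref{prop:estimate}. We begin with the two scalar inequalities. They involve the functions
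\[
\kappa(\lambda)=\frac{1-\lambda}{1+\lambda},\qquad
\psi(m)=\frac{27}{16}\,\frac{m}{(1-m)^3},\qquad
\eta(t)=\frac{16}{27}\,t^3(2-t).
\]
Notice that $\eta(t)\le1$, with equality only at $t=3/2$.

\begin{lemma}\label{lem:variance}
Let $P$ be a probability measure on $[0,1]$ whose mean $m$ lies in $(0,1)$. Set
\[
\sigma=\int\kappa\,dP,\qquad
D=\int\kappa^4\,dP-\Big(\int\kappa^2\,dP\Big)^2,\qquad
z=\frac1m\int\lambda\,(1+\kappa)\,dP,\qquad
t=\frac{(1-m)z}{\sigma}.
\]
Then $\sigma=1-mz$, $z=t/(1-m+mt)$, and
\[
D\le\sigma^4\,\psi(m)\,\eta(t).
\]
If equality holds, $P$ is concentrated on $0$ and on the point $\lambda$ with $1+\kappa(\lambda)=z$.
\end{lemma}

\begin{proof}
Put $r=1+\kappa\in[1,2]$, so that $\lambda=(2-r)/r$. We have
\[
1-\kappa=\lambda r,\qquad 1-\kappa^2=\lambda r^2,\qquad (1-\kappa^2)^2=\lambda\,r^3(2-r).
\]
Let $P'$ be the probability measure $\lambda P/m$, so that $z=\int r\,dP'$. The first identity gives $\sigma=1-mz$, and the formula for $z$ follows. Since $D$ is the variance of $1-\kappa^2$, the other two identities give
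\[
D=m\int r^3(2-r)\,dP'-m^2\Big(\int r^2\,dP'\Big)^2 .
\]
On $[1,2]$ the function $r^3(2-r)$ is concave and $r^2$ is strictly convex. Jensen's inequality yields
\[
D\le mz^3(2-z)-m^2z^4=mz^3\big(2\sigma-(1-m)z\big)=\frac{m\,\sigma^4}{(1-m)^3}\,t^3(2-t).
\]
Equality forces $r=z$ almost everywhere with respect to $P'$.
\end{proof}

The next statement is of the same kind as the eigenvalue inequalities in \cite[Appendice B]{BCG95}.

\begin{lemma}\label{lem:product}
If $m_1,\dots,m_4\in[0,1)$ and $\sum_a m_a\le1$, then $\prod_a\psi(m_a)\le1$. If the product tends to $1$ along a sequence of such quadruples, then each $m_a$ tends to $1/4$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $\psi(m)e^{2-8m}$ is
\[
\frac{(4m-1)(2m-1)}{m(1-m)}.
\]
Moreover $\psi(1/4)=1$ and $\psi(3/5)=2025/128<16<e^{14/5}$. Hence $\psi(m)\le e^{8m-2}$ on $[0,3/5]$, with equality only at $m=1/4$. On the compact set where every $m_a\le3/5$ the product is therefore at most $1$, and the value $1$ is reached only at $(1/4,\dots,1/4)$.

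Suppose now that $m_1>3/5$. Then $m_2m_3m_4\le(1-m_1)^3/27$ and $\prod_{a\ge2}(1-m_a)\ge 1-\sum_{a\geq 2}m_a\ge m_1$. Thus
\[
\prod_a\psi(m_a)\le\Big(\frac{27}{16}\Big)^4\frac{1}{27\,m_1^2}\le\frac{54675}{65536}<1 .
\]
Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
We may assume $\Omega(v_1,\dots,v_4)\neq0$. Let $\Phi=(\E f_af_b)_{a,b}$. Since the trace of $\Phi$ is at most $4$, we have $\det\Phi\le1$. It is therefore enough to prove
\begin{equation}\label{eq:affine}
48\,|\Omega(v_1,\dots,v_4)|\le(\det\Phi)^{1/2}.
\end{equation}
We will do so without using the bound on $\sum f_a^2$. Both \eqref{eq:linear} and \eqref{eq:affine} are preserved when the same element of $\mathrm{GL}(4,\R)$ is applied to $(v_a)$ and to $(f_a)$.

\medskip\noindent\emph{Step 1: solving the equation.}
Let $\mathcal H$ be the right quaternionic Hilbert space of square integrable $\Q$-valued random variables, with product $\langle\varphi,\varphi'\rangle=\E[\bar\varphi\varphi']$. Define the $\Q$-linear map
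\[
U:\mathcal H\to\Q^n,\qquad U\varphi=\E[u\varphi].
\]
Its adjoint is $U^*v=u^*v$. Set $S=UU^*=\E[uu^*]$ and $A=U^*U$. These nonnegative operators have the same nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, counted with quaternionic multiplicity, and
\[
\sum_j\lambda_j=\E|u|^2=1 .
\]
In particular the spectrum of $A$ lies in $[0,1]$. Put $R=\kappa(A)$.

Consider the \emph{real} random variables $g_a=f_a+2\re(u^*v_a)$. Since $v_a^*u=2\re(u^*v_a)-u^*v_a$, equation \eqref{eq:linear} reads $v_a=Ug_a-Sv_a$. Hence
\begin{equation}\label{eq:solution}
v_a=(1+S)^{-1}Ug_a=U(1+A)^{-1}g_a .
\end{equation}
We have $1-2A(1+A)^{-1}=R$ and $A(1+A)^{-2}=(1-R^2)/4$. It follows that
\begin{equation}\label{eq:gram}
f_a=\re(Rg_a),\qquad v_a^*v_b=\tfrac14\big\langle g_a,(1-R^2)g_b\big\rangle .
\end{equation}

The $v_a$ are linearly independent over $\R$, so by \eqref{eq:solution} the same is true of the $g_a$. After a change of basis in $\mathrm{GL}(4,\R)$ we may assume that the $g_a$ are orthonormal and that the real symmetric matrix $(\re\langle g_a,Rg_b\rangle)$ is diagonal. Being real valued, the $g_a$ are then orthonormal also for the quaternionic product.

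\medskip\noindent\emph{Step 2: reduction to four spectral measures.}
Let $P_a$ be the spectral measure of $A$ at $g_a$. It is a probability measure on $[0,1]$. Denote by $m_a,\sigma_a,D_a,z_a,t_a$ the quantities attached to it in Lemma \ref{lem:variance}. We apply Bessel's inequality three times.

First, applying it to the eigenvectors of $A$, we get
\begin{equation}\label{eq:trace}
\sum_a\int\theta\,dP_a\le\sum_j\theta(\lambda_j)
\end{equation}
for every function $\theta\ge0$ with $\theta(0)=0$. In particular $\sum_am_a\le1$.

Second, \eqref{eq:gram} gives $\E[f_ag_b]=\sigma_a\delta_{ab}$. Thus $\Phi-\mathrm{diag}(\sigma_a^2)$ is the Gram matrix of the variables $f_a-\sigma_ag_a$, and
\begin{equation}\label{eq:det}
\det\Phi\ge\prod_a\sigma_a^2 .
\end{equation}

Third, the numbers $c_{ab}=|\langle g_a,R^2g_b\rangle|=c_{ba}$ satisfy
\[
\sum_{b\ne a}c_{ab}^2\le\|R^2g_a\|^2-\langle g_a,R^2g_a\rangle^2=D_a .
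\]

By \eqref{eq:gram}, $|\im(v_a^*v_b)|\le c_{ab}/4$ for $a\ne b$. Hence \eqref{eq:kraines} gives
\[
48\,|\Omega(v_1,\dots,v_4)|\le c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23}=\sum_\pi\prod_{a=1}^4\big(c_{a\pi(a)}^2\big)^{1/4},
\]
where $\pi$ runs over the three involutions of $\{1,2,3,4\}$ without fixed points. For each $a$, the index $\pi(a)$ takes every value $b\ne a$ exactly once. By H\"older's inequality the last sum is at most $\prod_aD_a^{1/4}$.

In particular each $D_a$ is positive, so that $0<m_a<1$. By Lemma \ref{lem:variance} we also have $\eta(t_a)>0$. Combining that lemma with \eqref{eq:det} we obtain
\begin{equation}\label{eq:master}
\left(\frac{48\,|\Omega(v_1,\dots,v_4)|}{(\det\Phi)^{1/2}}\right)^4\le\prod_a\psi(m_a)\,\prod_a\eta(t_a).
\end{equation}
The right-hand side is at most $1$ by Lemma \ref{lem:product}. This proves \eqref{eq:affine}.

\medskip\noindent\emph{Step 3: the case of equality.}
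Suppose that the original data satisfy $|\Omega(v_1,\dots,v_4)|=1/48$. Their matrix $\Phi$ has determinant at least $1$ and trace at most $4$, so it is the identity. Moreover all the inequalities leading to \eqref{eq:master} are equalities.

Therefore $m_a=1/4$ and $t_a=3/2$, whence $z_a=4/3$ and $\sigma_a=2/3$. By Lemma \ref{lem:variance} each $P_a$ is concentrated on $\{0,1/2\}$. Equality in \eqref{eq:det} shows that the transformed variables $f_a$ are equal to $\frac23g_a$. So the change of basis in Step 1 was $2/3$ times an orthogonal matrix.

The conclusion we want is invariant under $\mathrm O(4)$. Keeping the orthonormal family $(g_a)$ and using \eqref{eq:solution}, we may thus assume that the original data are
\[
f_a=g_a,\qquad v_a=\tfrac32\,U(1+A)^{-1}g_a=Ug_a=\E[uf_a].
\]
Here we used that $U$ vanishes on $\ker A$. In the same way we get $Sv_a=v_a/2$. Since $Rg_a=g_a-\frac43Ag_a$, we also get
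\[
\re(v_a^*v_b)=\re\langle g_a,Ag_b\rangle=\tfrac14\delta_{ab}.
\]
Now $\sum_a|\E[uf_a]|^2=1=\E|u|^2$, and the $f_a$ are orthonormal. This forces $u=\sum_af_av_a$ almost surely, and hence $S=\sum_av_av_a^*$.

The relation $Sv_b=v_b/2$ then says that the matrix $\mathcal G=(v_a^*v_b)$ satisfies $\mathcal G^2=\mathcal G/2$. Write $4\mathcal G=I+C$, where $C=iC_1+jC_2+kC_3$ and the $C_l$ are real and skew-symmetric. Then $C^2=I$. The imaginary part of this identity says that the $C_l$ commute with each other. After an orthogonal change of basis they are therefore block diagonal with respect to $\{1,2\}\sqcup\{3,4\}$.

Thus $v_1^*v_2=\alpha/4$ and $v_3^*v_4=\beta/4$, with $\alpha,\beta$ imaginary, and the products between the two blocks vanish. Since $C^2=I$, we have $|\alpha|=|\beta|=1$. Equality in the Cauchy--Schwarz inequality gives $v_2=v_1\alpha$ and $v_4=v_3\beta$. Finally $\Omega(v_1,\dots,v_4)=\alpha\cdot\beta/48$, so $\beta=\pm\alpha$. The span of the $v_a$ is thus tangent to a complex hyperbolic plane.
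\end{proof}

For the rigidity statement we also need to control almost extremal data.

\begin{lemma}\label{lem:almost}
Consider a sequence of data $(u^j,f^j_a,v^j_a)$ as in Proposition \ref{prop:estimate}, such that $|\Omega(v^j_1,\dots,v^j_4)|\to1/48$. If the laws of the $u^j$ converge weakly to a measure $\mu$, then every atom of $\mu$ has mass at most $1/4$.
\end{lemma}

\begin{proof}
We first show that the vectors $v_a^j$ are bounded. The left-hand side of \eqref{eq:master} does not depend on the basis, and it tends to $1$. Hence $m_a\to1/4$ and $t_a\to3/2$ along the sequence, and so $z_a\to4/3$. Applying \eqref{eq:trace} to $\theta(\lambda)=\lambda\kappa(\lambda)\le\lambda-\lambda^2$ we find
\[
\sum_am_a(z_a-1)=\sum_a\int\lambda\kappa\,dP_a\le1-\lambda_1^2 .
\]
The left-hand side tends to $1/3$. Therefore the largest eigenvalue $\lambda_1$ of $S$ stays away from $1$. Taking the real product of \eqref{eq:linear} with $v_a^j$ gives $(1-\lambda_1)|v^j_a|^2\le 2|v^j_a|$, and boundedness follows.

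Passing to a subsequence, the $v_a^j$ converge. So do the joint laws of $(u^j,f^j_1,\dots,f^j_4)$, which live on a fixed compact set. The limit satisfies \eqref{eq:linear} and realizes equality in Proposition \ref{prop:estimate}. For every unit vector $w$ we then have
\[
\E(\re u^*w)^2=\sum_a(\re v_a^*w)^2\le\tfrac14 .
\]
The left-hand side is at least $\mu(\{w\})$.
\end{proof}

\section{The Toledo invariant and natural maps}\label{sec:natural}

We now construct the natural maps of \cite{BCG95}. We set them up on a compact space, in the spirit of Patterson's construction \cite{Pat}, so that we can later pass to the limit at the critical exponent.

Let $\mathcal L$ be the space of $1$-Lipschitz functions $b:\tM\to\R$ with $b(o)=0$, endowed with locally uniform convergence. The space $Z=\mathcal L\times\partial X$ is compact and metrizable. Given a probability measure $\nu$ on $Z$, a number $s>0$ and a point $y\in\tM$, let $\nu_y$ be the probability measure proportional to $e^{-sb(y)}\,d\nu(b,\xi)$. Let $\mu_y$ be its projection to $\partial X$. We have
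\begin{equation}\label{eq:harnack}
e^{-2s\,d(y,y')}\mu_{y'}\le\mu_y\le e^{2s\,d(y,y')}\mu_{y'} .
\end{equation}

\begin{definition}
The \emph{natural map} of $(\nu,s)$ is $F(y)=\bary(\mu_y)$. It is defined on the open set $O=\{y\in\tM:\mu_y\text{ is stable}\}$.
\end{definition}

\begin{lemma}\label{lem:natural}
The natural map is locally Lipschitz and has the following properties.
\begin{enumerate}
\item Suppose that $\nu^j\to\nu$ weakly and $s_j\to s$. Every point of $O$ has a neighborhood on which, for large $j$, the natural maps of $(\nu^j,s_j)$ are defined, are uniformly Lipschitz and converge uniformly to $F$.
\item For almost every $y\in O$ the following holds. Let $e_1,\dots,e_4$ be an orthonormal basis of $T_y\tM$. On the probability space $(Z,\nu_y)$, the data
\[
u=u(F(y),\xi),\qquad f_a=-2\,db_y(e_a),\qquad v_a=\tfrac2s\,dF_y(e_a)
\]
satisfy the hypotheses of Proposition \ref{prop:estimate}. In particular
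\begin{equation}\label{eq:jacobian}
|F^*\Omega(e_1,\dots,e_4)|\le\frac1{48}\Big(\frac s2\Big)^4=\frac13\Big(\frac s4\Big)^4 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the convex function
\[
\Psi_y(x)=\int_Z B_\xi(x)\,e^{-sb(y)}\,d\nu(b,\xi).
\]
Its gradient and its Hessian in $x$ are jointly continuous in $(\nu,s,y,x)$. The gradient is Lipschitz in $y$, locally uniformly in all the variables.

Fix $y_0\in O$. By Lemma \ref{lem:barycenter} there are $c,r>0$ such that, for all parameters close to $(\nu,s,y_0)$, the measure is stable, the Hessian is at least $c$ on the ball $B(F(y_0),r)$, and the gradient at $F(y_0)$ has norm less than $cr$. The minimum then lies in this ball. If $\Psi,\Psi'$ are two of these functions, with minima at $x,x'$, strong convexity gives
\[
c\,d(x,x')\le|\nabla\Psi'(x)|=|\nabla\Psi'(x)-\nabla\Psi(x)| .
\]
This proves that $F$ is locally Lipschitz, and it also proves (1).

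By the theorems of Rademacher and Fubini, for almost every $y\in O$ the map $F$ and $\nu$-almost every function $b$ are differentiable at $y$. At such a point we differentiate the identity $\nabla\Psi_y(F(y))=0$. This is legitimate by dominated convergence and by the continuity of the Hessian. We obtain
\[
\int_Z\Hess B_\xi\,\big(dF_y(e_a)\big)\,d\nu_y=-s\int_Z u\;db_y(e_a)\,d\nu_y .
\]
By \eqref{eq:hessian} this is equation \eqref{eq:linear}. Since $|db_y|\le1$, we also have $\sum_af_a^2\le4$.
\end{proof}

We now choose measures adapted to a representation $\rho$. For $x\in X$ let $\vartheta_x$ be the visual probability measure on $\partial X$. For $\gamma\in\Gamma$ put $b_\gamma=d(\cdot,\gamma o)-d(o,\gamma o)\in\mathcal L$. Given $s>h(g)$, let $\nu^s$ be the probability measure on $Z$ proportional to
\[
\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}\;\delta_{b_\gamma}\otimes\vartheta_{\rho(\gamma)x_0}.
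\]
The corresponding measure $\mu_y$ is proportional to $\sum_\gamma e^{-s\,d(y,\gamma o)}\vartheta_{\rho(\gamma)x_0}$. It has no atoms, and it satisfies $\mu_{\gamma y}=\rho(\gamma)_*\mu_y$. Hence the natural map $F_s$ of $(\nu^s,s)$ is defined on all of $\tM$ and is $\rho$-equivariant.

\begin{proposition}\label{prop:bound}
For every $\rho:\Gamma\to G$ we have $|\tau(\rho)|\le\frac13\big(h(g)/4\big)^4\Vol(M,g)$.
\end{proposition}

\begin{proof}
Compute $\tau(\rho)$ with the map $F_s$, apply \eqref{eq:jacobian}, and let $s$ decrease to $h(g)$.
\end{proof}

\section{Rigidity of the Toledo invariant}\label{sec:rigidity}

It remains to study the case of equality. We will use two known facts about Lipschitz maps.

The first is the weak continuity of minors \cite[Theorem 8.20]{Dac}. It implies that if uniformly Lipschitz maps $F_j$ converge uniformly to $F$, then $F_j^*\Omega\to F^*\Omega$ in the sense of distributions.

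The second is the Riemannian Liouville theorem \cite[Theorem 1]{KMS}. It states that a locally Lipschitz map between oriented Riemannian manifolds of the same dimension, whose differential is an orientation preserving isometry almost everywhere, is a smooth local isometry.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is Proposition \ref{prop:bound}. The product $h(g)^4\Vol(M,g)$ is scale invariant, so when $h(g)>0$ we may normalize $h(g)=4$. This is the entropy of a complex hyperbolic plane. If there is an equivariant homothety onto such a plane, it is then an isometry, and $|\tau(\rho)|=\Vol(M)/3$.

Conversely, suppose that equality holds. Reversing the orientation if necessary, we have $\tau(\rho)=\Vol(M)/3$. Choose a sequence $s_j$ decreasing to $4$, put $F_j=F_{s_j}$, and write $F_j^*\Omega=J_j\,d\mathrm{vol}$. The function $J_j$ descends to $M$, has mean $1/3$, and is at most $\frac13(s_j/4)^4$ by \eqref{eq:jacobian}. Hence $J_j\to1/3$ in $L^1(M)$ and, along a subsequence, almost everywhere. Fix $y_0\in\tM$ such that $J_j(y_0)\to1/3$ and such that Lemma \ref{lem:natural}(2) holds at $y_0$ for every $j$.

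\medskip\noindent\emph{Step 1: a limit map.}
Choose $q_j\in G$ with $q_jF_j(y_0)=x_0$, and let $\nu^j$ be the image of $\nu^{s_j}$ under $(b,\xi)\mapsto(b,q_j\xi)$. The natural map of $(\nu^j,s_j)$ is $q_jF_j$. Passing to a subsequence, $\nu^j$ converges to a probability measure $\nu$. Let $\mu_y$ be the measures associated to $(\nu,4)$, and let $F:O\to X$ be the natural map.

Identify $\partial X$ with the unit sphere of $T_{x_0}X$. Lemma \ref{lem:almost} applies to the data of $q_jF_j$ at $y_0$, and it shows that the atoms of $\mu_{y_0}$ have mass at most $1/4$. Hence $y_0\in O$.

By Lemma \ref{lem:natural}(1) and the weak continuity of minors, we have
\begin{equation}\label{eq:limit}
F^*\Omega=\tfrac13\,d\mathrm{vol}\qquad\text{almost everywhere on }O .
\end{equation}
So at almost every $y\in O$ the data of Lemma \ref{lem:natural}(2) realize equality in Proposition \ref{prop:estimate}. At such a point $dF_y$ is an isometry onto the tangent space of a complex hyperbolic plane $Y_y$, and $\mu_y$ is concentrated on $\partial Y_y$. By Lemma \ref{lem:almost}, applied to a constant sequence, the atoms of $\mu_y$ have mass at most $1/4$.

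By \eqref{eq:harnack} the last bound holds on the closure of $O$. Thus $O$ is nonempty, open and closed, and so $O=\tM$. In particular $q_jF_j\to F$ locally uniformly on $\tM$.

\medskip\noindent\emph{Step 2: the limit map is an isometry onto a plane.}
Let $Y=Y_y$ for one of the points $y$ above. By \eqref{eq:harnack} all the measures $\mu_{y'}$ are concentrated on $\partial Y$. Lemma \ref{lem:barycenter} then gives $F(\tM)\subset Y$.

The restriction of $\Omega$ to $Y$ is one third of the volume form. By \eqref{eq:limit} the differential of $F:\tM\to Y$ is therefore an orientation preserving isometry almost everywhere. Hence $F$ is a local isometry. Since $\tM$ is complete and $Y$ is simply connected, $F$ is an isometry onto $Y$.

\medskip\noindent\emph{Step 3: equivariance.}
For each $\gamma\in\Gamma$ the sequence
\[
d\big(\rho(\gamma)F_j(y_0),F_j(y_0)\big)=d\big(q_jF_j(\gamma y_0),q_jF_j(y_0)\big)
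\]
is bounded. If the points $F_j(y_0)$ were unbounded, a subsequence would converge to a point of $\partial X$ fixed by $\rho(\Gamma)$. This is excluded by Lemma \ref{lem:parabolic}, because $\tau(\rho)\ne0$.

Since $G$ acts properly on $X$, the sequence $q_j$ is bounded, and we may assume that $q_j\to q$. Then $q^{-1}F=\lim F_j$ is a $\rho$-equivariant isometry from $\tM$ onto the complex hyperbolic plane $q^{-1}Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
The entropy of $\Hyp^1_{\Q}$ is $6$, and $\frac13(6/4)^4=27/16$. The inequality is strict because $\Hyp^1_{\Q}$ is not homothetic to $\Hyp^2_{\C}$.

Let now $g$ be an Einstein metric with scalar curvature $\mathrm{scal}$. The Chern--Gauss--Bonnet formula gives $8\pi^2\chi(M)\ge\mathrm{scal}^2\Vol(M)/24$ (see \cite[Chapter 6]{Bes}). If $\mathrm{scal}\ge0$, then $h(g)=0$ and so $\tau(\rho)=0$. Otherwise we rescale so that $\mathrm{Ric}=-3g$. Then $\Vol(M)\le\frac43\pi^2\chi(M)$, and $h(g)\le3$ by Bishop's inequality. Theorem \ref{thm:main} yields
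\[
|\tau(\rho)|\le\frac{81}{768}\cdot\frac{4\pi^2}{3}\,\chi(M)=\frac{9\pi^2}{64}\,\chi(M). \qedhere
\]
\end{proof}

We end with a comment on the bounded cohomology approach to \eqref{eq:conjecture}.

\begin{remark}\label{rem:gromov}
Let $\|\Omega\|$ be the Gromov norm of the Kraines class of $\Sp(n,1)$, so that $|\tau(\rho)|\le\|\Omega\|\,\|M\|$, where $\|M\|$ is the simplicial volume. For $n=1$ this norm is $v_4/16$, where $v_4<0.27$ is the volume of the regular ideal $4$-simplex in curvature $-1$. The same value was proposed for every $n$ in the preprint \cite{Pie2}, and it would imply \eqref{eq:conjecture}.

Complex hyperbolic surfaces rule this out. Such a surface $M$ has volume $\pi^2\chi(M)/6$, and $\|M\|\le24\,\chi(M)$ by \cite{Pie1}. Its totally geodesic representation has $\tau=\pi^2\chi(M)/18$. Hence for $n\ge2$
\[
\|\Omega\|\ge\frac{\pi^2}{432}>0.022>\frac{v_4}{16}.
\]
So neither the entropy bound nor the Gromov norm bound is sharp on the quaternionic line. A proof of \eqref{eq:conjecture} has to use a property of real hyperbolic $4$-manifolds that these two invariants do not detect.
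\end{remark}

\end{document}
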